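\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[K3 surfaces with Levi-flat tori]{A deformation construction of K3 surfaces with Levi-flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koike and Uehara on a $19$-dimensional family of K3 surfaces containing real-analytic Levi-flat tori with dense leaves.
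We show that linear Levi-flat tori in a Kummer surface survive every small deformation whose period satisfies one linear equation.
The proof rests on one inequality for Fourier coefficients and the ordinary implicit function theorem.
It uses no gluing, no linearization theorem and no Diophantine condition.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

This paper gives a short proof of the following theorem of Koike and Uehara.

\begin{theorem}[{\cite[Theorem 1.1]{KU}}]\label{thm:main}
There are a connected complex manifold $B$ of dimension $19$ and a holomorphic family $\pi\colon\cX\to B$ of K3 surfaces $X_b$ with the following properties.
\begin{enumerate}
\item[$(i)$] The period map of the family is locally injective.
\item[$(ii)$] Every $X_b$ contains a family $\{H_t\}_{t\in I}$ of compact real-analytic Levi-flat hypersurfaces, parametrized by an interval $I$, and each $H_t$ is real-analytically diffeomorphic to $S^1\times S^1\times S^1$.
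\item[$(iii)$] All leaves of $H_t$ are dense in $H_t$ and biholomorphic to $\C$ or to $\C^*$.
\end{enumerate}
For general $b$, the Picard number of $X_b$ is $0$, so that $X_b$ is not projective and not Kummer.
\end{theorem}

A real hypersurface of a complex surface is \emph{Levi-flat} if it is foliated by immersed complex curves.
Our $H_t$ will be pairwise disjoint, depend real-analytically on $t$, and fill an open subset of $X_b$.
By \emph{general} we mean outside a countable union of proper analytic subsets of $B$.
The statement in \cite{KU} glosses this word as ``open dense'', but the proof in \cite[\S 5.1]{KU} also proceeds by avoiding countably many conditions.
Openness is impossible for any family satisfying $(i)$; see \S\ref{section:general}.

\begin{corollary}[{\cite[Corollary 1.2]{KU}}]\label{cor:main}
Some non-projective, non-Kummer K3 surface contains a Zariski dense entire curve whose Euclidean closure is a compact real hypersurface.
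\end{corollary}

We start from a linear model.
Let $(z,w)$ be the coordinates of $\C^2$, and write $w=x+iy$.
For $(p,q)\in\R^2$, let $\Lambda\subset\C\times\R$ be the lattice generated by $(0,1)$, $(1,p)$ and $(i,q)$.
Put
\[
T:=(\C\times\R)/\Lambda,\qquad
U:=\{(z,w)\in\C^2\mid |y|<1\}/\Lambda=T\times(-1,1).
\]
We identify the real $3$-torus $T$ with $\{y=0\}\subset U$, and denote by $\cF$ the foliation $dx=0$ of $T$.
The surface $U$ is an open subset of a Kummer surface $X_0$.
A deformation of $X_0$ perturbs the holomorphic $2$-form $dz\wedge dw$ on $U$, and a real surface is a complex curve for the new structure exactly when the new $2$-form restricts to zero on it.
Theorem \ref{thm:main} thus reduces to the following statement about closed $2$-forms, which holds for every $(p,q)$.

\begin{theorem}\label{thm:stability}
Let $B$ be a neighborhood of $0$ in $\R^N$, and let $\sigma_b$ $(b\in B)$ be closed complex-valued $2$-forms on $U$ whose coefficients are real-analytic on $U\times B$.
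Assume that $\sigma_0=dz\wedge dw$ and that
\begin{equation}\label{eq:period}
\int_T\sigma_b\wedge dx=0
\end{equation}
for all $b\in B$.
Then there is an open interval $I\ni 0$ such that, for each $b$ near $0$, there is a real-analytic open embedding $\Psi_b\colon T\times I\to U$ for which $\Psi_b^*\sigma_b$ restricts to zero on $L\times\{t\}$, for every leaf $L$ of $\cF$ and every $t\in I$.
\end{theorem}

The family in Theorem \ref{thm:main} is cut out by the single equation \eqref{eq:period} in the $20$-dimensional universal deformation of $X_0$.
Any $(p,q)\notin\Q^2$ will do.

The only earlier proof of Theorem \ref{thm:main} known to us is the gluing construction begun in \cite{K} and developed in \cite{KU}, on which \cite{KU2} and \cite{L} also build.
It joins two blow-ups of $\mathbb{P}^2$ at nine points by means of Arnol'd's tubular neighborhood theorem \cite{A}, which assumes a Diophantine condition.
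To obtain a family, \cite{KU} proves a version of that theorem with parameters by the methods of Siegel and Ueda \cite{U}, and then computes periods and Kodaira--Spencer classes.
None of these steps is needed here.
That Kummer surfaces contain sets such as $U$ is already remarked in \cite[\S 1]{KU}.
The separate results \cite[Theorems 1.5 and 1.6]{KU}, which concern the gluing itself, are outside the scope of this paper.

The work closest to ours in method is that of Chen, Filip, Sun, Tosatti and Zhang \cite{CFSTZ}.
They prove, with no arithmetic condition, that the line bundle of a smooth anticanonical curve of self-intersection zero is unitary flat near the curve.
The idea that the closedness of the holomorphic $2$-form cancels the small divisors, so that a displacement along the fibers can be found by an ordinary fixed point argument, is due to them.
Lemma \ref{lem:linear} is a form of this cancellation.
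Their theorem does not supply the tubular neighborhoods used for gluing, and these need not exist \cite{FT}.
Our contribution is to carry out the cancellation on a single real $3$-torus, where it takes a few lines and needs no preliminary fibration by holomorphic discs, and to use it to replace gluing by the deformation of a Kummer surface.

Theorem \ref{thm:stability} is also an analogue, for non-compact leaves, of the stability theorems of Voisin \cite{V} and McLean \cite{Mc} for compact Lagrangian submanifolds.
From \cite{Mc} we borrow the device of using the homotopy invariance of cohomology to restrict the target of the nonlinear operator.
For almost complex tori, Moser \cite{Mo} proved the persistence of foliations by holomorphic curves under a Diophantine condition.

No result of the papers just mentioned is used in our proof.
We rely on the Kummer construction, the local Torelli theorem, Grauert's embedding theorem for real-analytic manifolds, and the analytic implicit function theorem.
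Each is stated where it is applied.

In \S\ref{section:construction} we construct $X_0$, and in \S\ref{section:deformation} the family $\pi\colon\cX\to B$.
In \S\ref{section:proof} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:main} from Theorem \ref{thm:stability}, which is proved in \S\ref{section:stability}.
The appendix contains two remarks that the proof does not need.

\section{Construction of $X_0$}\label{section:construction}

In \S\S\ref{section:construction}--\ref{section:proof} we fix $(p,q)\in\R^2\setminus\Q^2$.
The projection of $\Lambda$ to the $x$-axis is $\Z+p\Z+q\Z$, which has rank at least $2$ and is therefore dense in $\R$.
Hence every leaf of $\cF$ is dense in $T$.
Each leaf is a copy of $\C/\Gamma$, where $\Gamma:=\{z\in\C\mid (z,0)\in\Lambda\}$ is the kernel of this projection and so has rank at most $1$.

Consider the complex torus
\[
Y:=\C^2/(\Lambda\oplus\Z\cdot(0,4i))=T\times(\R/4\Z)
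\]
and its involution $\iota(z,w):=(-z,2i-w)$, which is multiplication by $-1$ if $(0,i)$ is taken as the origin.
The minimal resolution $X_0$ of $Y/\iota$ is a K3 surface, the Kummer surface of $Y$, and $dz\wedge dw$ induces a nowhere vanishing holomorphic $2$-form $\sigma_0$ on it \cite[Chapter 1]{H}.
Since $\iota(U)=T\times(1,3)$ is disjoint from $U$ in $Y$, we may regard $U$ as an open subset of $X_0$.

By Poincar\'e duality, there is a unique class $v\in H^2(X_0,\R)$ such that
\[
(\xi.v)=\int_T\xi\wedge dx\qquad\text{for all }\xi\in H^2(X_0,\C).
\]

\begin{lemma}\label{lem:v}
We have $(\sigma_0.v)=0$, and $v$ is not a scalar multiple of a rational class.
In particular, $v\neq0$.
\end{lemma}

\begin{proof}
The first assertion holds because $\sigma_0|_T=dz\wedge dx$.
The involution $\iota$ acts trivially on $H^2(Y,\Q)$, so $H^2(Y/\iota,\Q)=H^2(Y,\Q)$.
This space maps onto $H^2(T,\Q)$, since $T$ is a factor of $Y$.
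The map $T\to Y/\iota$ factors through $X_0$, so $H^2(X_0,\Q)\to H^2(T,\Q)$ is also surjective.
By Poincar\'e duality on $T$, the numbers $(\xi.v)$ with $\xi$ rational are therefore the periods of $dx$ on $H_1(T,\Q)$.
They form the space $\Q+p\Q+q\Q$, of dimension at least $2$ over $\Q$.
For a multiple of a rational class, this dimension would be at most $1$.
\end{proof}

\section{Deformation of $X_0$}\label{section:deformation}

We use the local Torelli theorem in the following form \cite[Chapter 6, \S 2]{H}.
The surface $X_0$ is the central fiber of a holomorphic family $\pi\colon\cX_D\to D$ of K3 surfaces $X_b$ over a ball $D\subset\C^{20}$ whose period map is an open embedding.
The form $\sigma_0$ extends to a holomorphic family of nowhere vanishing holomorphic $2$-forms $\sigma_b$ on $X_b$.
The class of $\sigma_b$ in $H^2(X_b,\C)=H^2(X_0,\C)$ is holomorphic in $b$, and the $(1,1)$-part of its derivative at $0$ is an isomorphism $T_0D\cong H^{1,1}(X_0)$.

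Put
\[
B:=\{b\in D\mid(\sigma_b.v)=0\},\qquad \cX:=\pi^{-1}(B).
\]
By Lemma \ref{lem:v}, $0\in B$.
We freely replace $B$ by smaller connected neighborhoods of $0$ in $B$.

\begin{proposition}\label{prop:B}
The set $B$ is a complex manifold of dimension $19$, and $X_b$ has Picard number $0$ for general $b\in B$.
\end{proposition}

\begin{proof}
A real class $c$ with $(\sigma_0.c)=0$ lies in $H^{1,1}(X_0)$, and the differential of $b\mapsto(\sigma_b.c)$ at $0$ is the linear form $\xi\mapsto(\xi.c)$ on $T_0D\cong H^{1,1}(X_0)$.
The intersection form is non-degenerate on $H^{1,1}(X_0)$.
Taking $c=v$, we see that $B$ is smooth of dimension $19$ at $0$, with tangent space $v^\perp\cap H^{1,1}(X_0)$.

Now let $c\neq0$ be an integral class.
If $(\sigma_b.c)$ vanished identically on $B$, then $c$ would lie in $H^{1,1}(X_0)$ and be orthogonal to this tangent space.
It would then be proportional to $v$, contrary to Lemma \ref{lem:v}.
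So $\{b\in B\mid(\sigma_b.c)=0\}$ is a proper analytic subset of $B$.
If $b$ lies in none of these countably many subsets, then $X_b$ has no non-zero integral class of type $(1,1)$.
\end{proof}

We also need the standard fact that the family is real-analytically trivial.
Every second countable real-analytic manifold, in particular $\cX_D$, embeds real-analytically in a Euclidean space \cite{G}.
The nearest point retraction $R$ onto the compact submanifold $X_0$ is then real-analytic near $X_0$.
The map $(R,\pi)$ is the identity on $X_0$ and has invertible differential along $X_0$.
As $\pi$ is proper, $(R,\pi)$ is a real-analytic diffeomorphism $\cX_D\to X_0\times D$ after $D$ is shrunk.
Through it we regard each $X_b$ as a complex structure on the real-analytic manifold $X_0$, and the $\sigma_b$ as closed $2$-forms on $X_0$ with coefficients real-analytic on $X_0\times D$.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{section:proof}

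\subsection{Proof of Theorem \ref{thm:main}}\label{section:proof_main}

Take the family $\pi\colon\cX\to B$ of \S\ref{section:deformation}.
Property $(i)$ is inherited from $D$.
Proposition \ref{prop:B} gives the dimension of $B$ and the last assertion, since projective surfaces and Kummer surfaces have positive Picard number.

By the definition of $B$, the forms $\sigma_b|_U$ satisfy \eqref{eq:period}.
After shrinking $B$, we obtain from Theorem \ref{thm:stability} an embedding $\Psi_b$ for every $b\in B$.
Fix $b\in B$ and $t\in I$, and put
\[
j:=\Psi_b(\,\cdot\,,t)\colon T\to X_b,\qquad H_t:=j(T).
\]
This is a real-analytically embedded $3$-torus, and all leaves of its foliation $j(\cF)$ are dense in it.
On each tangent space of $X_b$, the form $\sigma_b$ is a non-zero multiple of the complex determinant, so it vanishes on a pair of vectors only if they are linearly dependent over $\C$.
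The leaves of $j(\cF)$ are therefore complex curves.
This proves $(ii)$ and the density in $(iii)$.

It remains to identify the leaves.
Since $j^*\sigma_b$ restricts to zero on the leaves of $\cF$, we can write
\begin{equation}\label{eq:theta}
j^*\sigma_b=\theta\wedge dx,\qquad\theta=g\,dz+h\,d\bar z,
\end{equation}
with real-analytic functions $g,h$ on $T$.
Give a leaf $L$ of $\cF$ the complex structure induced by $j$.
For a vector $e$ tangent to $L$, we have $\theta(e)=\sigma_b(j_*e,j_*\partial_x)$, and $j_*\partial_x$ is not tangent to $j(L)$.
Hence $\theta|_L$ is of type $(1,0)$ and has no zero.
It is closed, because $d\theta\wedge dx=j^*d\sigma_b=0$.
Thus $\theta|_L$ is a nowhere vanishing holomorphic $1$-form, and $|\theta|^2$ is a flat conformal metric on $L$.
As $T$ is compact, this metric is comparable to $|dz|^2$, so it is complete.
The universal cover of $L$ is therefore biholomorphic to $\C$.
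The deck group acts freely, hence by translations, and is isomorphic to $\Gamma$.
So $L\cong\C$ if $\Gamma=0$, and $L\cong\C^*$ if $\Gamma\cong\Z$.
\qed

\subsection{Proof of Corollary \ref{cor:main}}

For general $b$, let $\C\to X_b$ be the universal covering of a leaf of $H_t$.
The closure of its image is $H_t$, which has real dimension $3$ and so lies in no proper analytic subset of $X_b$.
\qed

\section{Stability of the linear foliation}\label{section:stability}

In this section $(p,q)\in\R^2$ is arbitrary.

\subsection{The linear equation}\label{section:linear}

The characters of $T$ are
\[
e_k:=\exp\bigl(2\pi i\,((l-np)\re z+(m-nq)\im z+nx)\bigr),\qquad k=(l,m,n)\in\Z^3.
\]
Write $de_k=e_k\,(\alpha_k\,dz+\beta_k\,d\bar z+\gamma_k\,dx)$, so that
\begin{equation}\label{eq:symbols}
|\alpha_k|=|\beta_k|=\pi\sqrt{(l-np)^2+(m-nq)^2},\qquad|\gamma_k|=2\pi|n|.
\end{equation}
Then $|k|:=|\alpha_k|+|\beta_k|+|\gamma_k|$ is a norm, and $|k|\geq2\pi$ for $k\in\Z^3\setminus\{0\}$.

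Given $r>0$, let $\cA$ be the space of functions $f=\sum_kf_ke_k$ on $T$ with
\[
\|f\|:=\sum_k|f_k|\,e^{r|k|}<\infty.
\]
It is a Banach algebra, and $\|\bar f\|=\|f\|$.
Every $f\in\cA$ extends holomorphically to a fixed neighborhood of $T$ in its complexification, where $|f|\leq\|f\|$.
The norm of a differential form is the sum of the norms of its coefficients with respect to $dz,d\bar z,dx$.
Let $\cA^1$ be the Banach space of functions $u$ with $\|u\|+\|du\|<\infty$.

Let $\cZ$ be the space of closed $2$-forms
\[
\omega=f\,dz\wedge d\bar z+g\,dz\wedge dx+h\,d\bar z\wedge dx\qquad(f,g,h\in\cA)
\]
with $\int_T\omega\wedge dx=0$.
Since $d\omega=(\partial_xf-\partial_{\bar z}g+\partial_zh)\,dz\wedge d\bar z\wedge dx$, these two conditions read
\begin{equation}\label{eq:closed}
\gamma_kf_k=\beta_kg_k-\alpha_kh_k\quad(k\in\Z^3),\qquad f_0=0.
\end{equation}
In particular, $\cZ$ is a closed subspace of $\cA^{\oplus3}$.

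Solving $\partial_{\bar z}u=f$ requires division by the numbers $\beta_k$, which may be arbitrarily small.
When $f$ comes from a form in $\cZ$, the numerators are small as well, and the solution gains a full derivative.

\begin{lemma}\label{lem:linear}
There is a bounded linear map $P\colon\cZ\to\cA^1$ such that $\partial_{\bar z}(P\omega)$ is the coefficient $f$ of $dz\wedge d\bar z$ in $\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:closed} and the equality $|\alpha_k|=|\beta_k|$,
\begin{equation}\label{eq:key}
|k|\,|f_k|\leq|\beta_k|\,\bigl(2|f_k|+|g_k|+|h_k|\bigr).
\end{equation}
Together with $f_0=0$, this shows that $f_k=0$ whenever $\beta_k=0$.
Put
\[
P\omega:=\sum_{\beta_k\neq0}\frac{f_k}{\beta_k}\,e_k.
\]
Then \eqref{eq:key} gives $\|P\omega\|\leq\|d(P\omega)\|\leq2\|\omega\|$, and $\partial_{\bar z}(P\omega)=f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stability}}

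Put $\eta_b:=\sigma_b-\sigma_0$.
For $u\in\cA^1$ with $\|u\|<1$, define
\[
j_u\colon T\to U,\qquad j_u(z,x):=(z,\,x+u(z,x)).
\]
We regard all Banach spaces as real.
A map between them is \emph{analytic} if it is locally the sum of a normally convergent power series.

\begin{lemma}\label{lem:analytic}
If $r$ is small enough, then $(b,u)\mapsto j_u^*\eta_b$ is an analytic map from a neighborhood of the origin in $\R^N\times\cA^1$ to $\cZ$.
\end{lemma}

\begin{proof}
We have $j_u^*dz=dz$ and $j_u^*dw=dx+du$.
So the coefficients of $j_u^*\eta_b$ are polynomials in the first derivatives of $u$ and $\bar u$ and in the functions $\varphi(z,x+\re u,\im u,b)$, where $\varphi(z,x,y,b)$ runs over the six coefficients of $\eta_b$.
The first derivatives are bounded $\R$-linear maps $\cA^1\to\cA$.

To treat $\varphi$, put $s:=(s_1,s_2,b)\in\R^{N+2}$ and expand
\[
\varphi(z,x+s_1,s_2,b)=\sum_\nu\varphi_\nu(z,x)\,s^\nu.
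\]
As $T$ is compact, the left side extends to a bounded holomorphic function on the product of a complex neighborhood of $T$ and a polydisc of some radius $\delta>0$ in $s$.
For small $r$, Cauchy's estimates bound the $k$-th Fourier coefficient of $\varphi_\nu$ by $M\delta^{-|\nu|}e^{-2r|k|}$, with $M$ independent of $k$ and of the multi-index $\nu$.
Hence $\|\varphi_\nu\|\leq M'\delta^{-|\nu|}$.
After the substitution $s_1=\re u$, $s_2=\im u$, the series therefore converges normally in the Banach algebra $\cA$ for $\|u\|,|b|\leq\delta/2$.
Thus our map is analytic with values in $\cA^{\oplus3}$.

Its values lie in the closed subspace $\cZ$.
Indeed, $j_u^*\eta_b$ is closed, and $j_u$ is homotopic to the inclusion $j_0$, so that
\[
\int_Tj_u^*\eta_b\wedge dx=\int_T\eta_b\wedge dx=0
\]
by \eqref{eq:period}.
\end{proof}

Fix such an $r$, and consider the analytic map
\[
F(b,t,u):=u-it+P(j_u^*\eta_b)\in\cA^1,
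\]
defined near the origin of $\R^N\times\R\times\cA^1$.
The analytic implicit function theorem \cite[\S 4.5]{BT} says that, near a zero of an analytic map at which the partial derivative in $u$ is an isomorphism, the zero set is the graph of an analytic function $u$ of the other variables.
It applies at the origin, because $\eta_0=0$ gives $F(0,t,u)=u-it$.
We obtain solutions $u_{b,t}$ of $F=0$, analytic in $(b,t)$ near $(0,0)$, with $u_{0,t}=it$.

Let $u=u_{b,t}$, and let $f$ be the coefficient of $dz\wedge d\bar z$ in $j_u^*\eta_b$.
Applying $\partial_{\bar z}$ to the equation $F=0$ and using Lemma \ref{lem:linear}, we get $\partial_{\bar z}u+f=0$.
The left side is the coefficient of $dz\wedge d\bar z$ in
\[
j_u^*\sigma_b=dz\wedge(dx+du)+j_u^*\eta_b.
\]
Hence $j_u^*\sigma_b$ restricts to zero on every leaf of $\cF$.

Finally, put $\Psi_b(z,x,t):=(z,\,x+u_{b,t}(z,x))$.
The power series of $u_{b,t}$ in $(b,t)$ converges in $\cA$, hence uniformly on a complex neighborhood of $T$.
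So $\Psi_b(z,x,t)$ is real-analytic jointly in $(b,z,x,t)$.
For a small fixed $\varepsilon>0$, the map $\Psi_0$ is the inclusion of $T\times[-\varepsilon,\varepsilon]$ in $U$.
Embeddings of a compact manifold with boundary form an open set in the $C^1$ topology, so $\Psi_b$ embeds $T\times[-\varepsilon,\varepsilon]$ for all $b$ near $0$.
The theorem follows with $I:=(-\varepsilon,\varepsilon)$.
\qed

\appendix

\section{Further remarks}

\subsection{The meaning of ``general''}\label{section:general}

The following well-known fact, due to Green and Oguiso (see \cite{O} and \cite[Chapter 17, \S 1]{H}), shows that the last assertion of Theorem \ref{thm:main} cannot hold on a non-empty open set.
We recall the proof.

\begin{proposition}
In a holomorphic family of K3 surfaces over a disc with non-constant period map, some fiber has positive Picard number.
\end{proposition}

\begin{proof}
Take a point $b_0$ at which the derivative of the period map is non-zero.
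There is a real class $c\in H^{1,1}(X_{b_0})$ that pairs non-trivially with the derivative of $\sigma_b$ at $b_0$.
Then $b\mapsto(\sigma_b.c)$ has a simple zero at $b_0$.
By Rouch\'e's theorem, if $c'\neq0$ is a rational class close enough to $c$, then $(\sigma_b.c')=0$ for some $b$.
By the Lefschetz $(1,1)$-theorem, this $X_b$ has positive Picard number.
\end{proof}

\subsection{The Diophantine case}

The hypersurfaces constructed in \cite{KU} lie in flat annulus bundles over elliptic curves.
This is not asserted in Theorem \ref{thm:main}, but under the arithmetic hypothesis of \cite{KU} it also follows from our construction, by solving one more linear equation.

\begin{proposition}
Assume that there are $A,a>0$ such that the distance from $(np,nq)$ to $\Z^2$ is at least $An^{-a}$ for all $n\geq1$.
Then, for $b$ near $0$, each $H_t\subset X_b$ has a neighborhood biholomorphic to a neighborhood of the unit circle bundle in a flat line bundle over an elliptic curve, with monodromy $(e^{2\pi ip},e^{2\pi iq})$.
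\end{proposition}

\begin{proof}
Let $g,h$ be as in \eqref{eq:theta}.
Their Fourier coefficients decay exponentially, and $\beta_kg_k=\alpha_kh_k$ because $\theta\wedge dx$ is closed.
The means $(g_0,h_0)$ are determined by the class of $\sigma_b|_T$, so they are close to $(1,0)$, and the $\R$-linear map $\lambda(z):=g_0z+h_0\bar z$ is invertible.
By \eqref{eq:symbols} and the hypothesis, $|\beta_k|^{-1}$ grows at most polynomially for $k\neq0$.
Hence
\[
\zeta:=\lambda(z)+\sum_{k\neq0}\frac{h_k}{\beta_k}\,e_k
\]
is real-analytic on $\C\times\R$, and $d\zeta=\theta$ on the leaves.

Put $\Lambda':=(\lambda\times\mathrm{id})(\Lambda)$.
By \S\ref{section:proof_main}, $(\zeta,x)$ induces a local diffeomorphism $H_t\to(\C\times\R)/\Lambda'$ that is holomorphic on the leaves.
It is a covering and is bijective on fundamental groups, so it is a real-analytic CR isomorphism.
Real-analytic CR functions on a real-analytic hypersurface extend holomorphically, and uniquely as germs \cite[\S 1.7]{BER}.
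Applying this to the map and its inverse, we obtain a biholomorphism from a neighborhood of $H_t$ onto a neighborhood of $\{\im w=0\}$ in $\C^2/\Lambda'$.
Finally, $(\zeta,w)\mapsto(\zeta,e^{2\pi iw})$ identifies $\C^2/\Lambda'$ with the complement of the zero section in the required line bundle over $\C/\lambda(\Z+i\Z)$.
\end{proof}

\end{document}
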